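\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\widehat{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable Spheres Force Minimal Surfaces of Fixed Genus without Area or Index Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
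\maketitle

\section{Introduction}

Metrics are smooth unless we say otherwise, and the space of metrics carries the $C^\infty$-topology. We prove that in the presence of one strictly stable sphere, the genus of an embedded minimal surface almost never controls its area or its Morse index.

\begin{theorem}\label{main}
Let $M$ be a closed orientable three-manifold, and let $g_0$ be any metric on $M$ with a strictly stable embedded minimal two-sphere. There are a neighborhood $\mathcal U$ of $g_0$ and a function $\psi\in C^\infty(M)$ with the following property. For every metric $g$ and almost every $s\in\R$ such that $e^{s\psi}g\in\mathcal U$, the manifold $(M,e^{s\psi}g)$ contains a sequence of connected, closed, embedded, two-sided minimal surfaces, all of the same genus, whose areas and Morse indices tend to infinity.
\end{theorem}

\begin{corollary}\label{dense}
Every metric on $M$ with a stable embedded minimal two-sphere is a limit of metrics which have such a sequence. If $M$ contains a sphere that does not bound a ball, and contains no projective plane, then the metrics which have such a sequence are dense among all metrics.
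\end{corollary}

In positive Ricci curvature the genus bounds both area and index, by the compactness theorem of Choi and Schoen \cite{CS}. Colding and Minicozzi \cite{CM}, Dean \cite{D} and Kramer \cite{K} found open sets of metrics for which the area bound fails, in genus one, positive genus and genus zero respectively. Their surfaces are stable. The question whether the index is bounded goes back to Pitts and Rubinstein \cite{PR}. Individual metrics without index bounds were built by Hass, Norbury and Rubinstein \cite{HNR}, by Colding and Hingston \cite{CH}, and by Colding and De Lellis \cite{CD}, whose surfaces accumulate on a strictly stable sphere.

Meeks's Finite Genus Finite Index Conjecture \cite[Conjecture 3.26]{Me} proposes that stable spheres are exactly the obstruction. It states that, for a generic metric, the closed embedded minimal surfaces of each fixed genus in the universal cover have bounded index if and only if $M$ has no stable embedded minimal sphere. Qiu and Yin \cite{QY} recently disproved the ``if'' part on $\mathbb{RP}^3$. For all metrics near one warped product, they glue chains of catenoidal necks along a strictly stable sphere of the cover.

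Theorem \ref{main} concerns the ``only if'' part, and it needs no model metric. When $\pi_1(M)$ is finite, our surfaces lift to surfaces of bounded genus and unbounded index in the universal cover. So for such $M$ this half of the conjecture holds if ``generic'' is read as ``almost every'' in the sense above. We do not prove it for every bumpy metric or for a residual set of metrics, and the genus we obtain depends on the metric.

The surfaces come from Song's min-max theory for manifolds with cylindrical ends \cite{So}. Song and Zhou \cite{SZ} used that theory to show that, generically, a stable surface $\Sigma$ is approached by minimal surfaces for which the ratio of index to area tends to $1/|\Sigma|$. Their result does not bound the genus. We do so by means of the following inequality.

\begin{theorem}\label{index}
Let $\Sigma$ be a strictly stable embedded minimal two-sphere in a closed orientable Riemannian three-manifold $M$. There are a neighborhood $U$ of $\Sigma$ and a constant $C$ such that every connected, closed, embedded, two-sided minimal surface $\Gamma\subset M\setminus\Sigma$ satisfies
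\[
\ind(\Gamma)\ \ge\ \frac{|\Gamma|}{|\Sigma|}+\frac14\genus(\Gamma)-C\,|\Gamma\setminus U|.
\]
\end{theorem}

Other relations among index, area and genus are proved in \cite{CKM,Ca}. Here it is essential that the coefficient of $|\Gamma|$ is sharp and that the error does not grow with the area near $\Sigma$. The $p$-th min-max surface has index at most $p$ and area at least $p|\Sigma|$, so its genus is bounded by its area outside $U$. In section \ref{minmax} we bound that area for almost every $s$, using Struwe's monotonicity trick \cite{St} and the differentiation of widths from \cite{MNS,SZ}.

Theorem \ref{index} is proved by contradiction. In section \ref{construction} we remove long chains of sheets joined by catenoids, in which each sheet accounts for exactly one unit of index. In section \ref{bubbles} we take a limit of what remains at a random base point, in the manner of Benjamini and Schramm \cite{BS}. In section \ref{rr} we show that everything in the limit other than a chain has index to spare. The test functions are those of Ros \cite{R} and of Chodosh and Maximo \cite{ChM}. The main task is to use them on surfaces of unbounded complexity.

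\section{Notation}

The area of a surface $\Omega$ is written $|\Omega|$. For a domain $\Omega$ in a two-sided minimal surface with unit normal $\nu$, $\ind(\Omega)$ is the index of
\[
Q(u)=\int |\nabla u|^2-\big(|II|^2+\operatorname{Ric}(\nu,\nu)\big)u^2
\]
on functions which vanish on $\partial\Omega$. We apply quadratic forms to $\R^3$-valued functions by summing over components. Until section \ref{minmax}, $M$, $g$ and $\Sigma$ are fixed as in Theorem \ref{index}, and $a=|\Sigma|$.

Let $\phi>0$ be a first eigenfunction of the Jacobi operator of $\Sigma$, with eigenvalue $\lambda_1>0$. The normal graphs of $t\phi$ foliate a neighborhood of $\Sigma$. Following their orthogonal trajectories, we write $g=\beta^2dt^2+h_t$ on $\Sigma\times[-2\delta,2\delta]$. The logarithmic $t$-derivative of the area form of $h_t$ is $\lambda_1\phi^2t+O(t^2)$. We take $\delta$ small and put $U=\{|t|<\delta\}$. On a surface, let $\theta$ be the sine of the angle between $\nu$ and $\partial_t$, and let
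\[
e=t^2+\theta^2\ \text{ in }U,\qquad e=1\ \text{ outside }U.
\]

\begin{lemma}\label{collar}
A connected closed embedded minimal surface $\Gamma\ne\Sigma$ satisfies $1+\int_\Gamma e\le C|\Gamma\setminus U|$. A surface in $U$ which projects injectively to $\Sigma$ has area at most $a+C\int e$.
\end{lemma}
\begin{proof}
The divergence of $t\partial_t$ along a plane is $(\theta^2+\lambda_1\phi^2t^2)(1+O(t))$. Cutting this field off between $|t|=\delta$ and $|t|=2\delta$ and applying the first variation formula bounds $\int_\Gamma e$. The same formula shows that $\Gamma$ leaves $\{|t|<2\delta\}$, so $|\Gamma\setminus U|\ge1/C$ by monotonicity. The last claim holds because the projection has Jacobian $1+O(t^2+\theta^2)$.
\end{proof}

A global orthonormal frame identifies the unit tangent bundle of $M$ with $M\times S^2$. The \emph{lift} of an oriented surface is the map $\Phi=(X,N)$, where $X$ is the inclusion and $N$ is the unit normal in this frame. Let $\Sigma^\pm$ be the two lifts of $\Sigma$. The \emph{energy} of a domain is $\frac12\int|d\Phi|^2$. Its \emph{tilted energy} is the energy of the part where $\dist(\Phi,\Sigma^+\cup\Sigma^-)\ge r_0$. Here $r_0$ is a small constant, depending only on $g$ and $\Sigma$, which is fixed in Lemma \ref{pieces}.

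Lifts of minimal surfaces are pseudoholomorphic \cite{ES}. Indeed, the Levi-Civita connection splits the tangent space of $M\times S^2\times S^1$ at $\nu$ as $\nu^\perp\oplus(\R\nu\oplus\R)\oplus\nu^\perp$, the last summand being tangent to $S^2$. Let $J$ rotate these three planes by $\pi/2$, $\pi/2$ and $-\pi/2$. Then $\Phi$, with constant $S^1$ component, is $J$-holomorphic because $II$ is trace free. We orient $S^2$ by $J$. By monotonicity for $J$-holomorphic curves \cite{G}, there is $c_0>0$ such that a lift has energy at least $c_0$ in any $r_0$-ball which is centered on it and misses its boundary.

Finally, $\ell=16(j_0+2)$, where $j_0$ is the absolute constant of Lemma \ref{cap}.

\section{Construction of $\W_i$}\label{construction}

Suppose that Theorem \ref{index} is false. Then there are surfaces $\Gamma_i$ as in the theorem with
\begin{equation}\label{false}
\ind(\Gamma_i)<|\Gamma_i|/a+\tfrac14\genus(\Gamma_i)-i\,|\Gamma_i\setminus U|.
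\end{equation}
We always take $i$ large, and we pass to subsequences freely. In cylindrical coordinates $(r,\vartheta,y)$ on $\R^3$, let $\Cat$ be the catenoid $r=\cosh y$.

\begin{definition}
A \emph{neck of size $\tau$} is an annulus in $\Gamma_i$ with two properties, in some normal coordinates dilated by $1/\tau$.
\begin{enumerate}
\item It is a normal graph of $C^3$-norm at most $\eps_0$ over $\Cat\cap\{|y|\le y_0\}$.
\item The open disk in $\{y=0\}$ enclosed by the annulus, its \emph{waist disk}, is disjoint from $\Gamma_i$.
\end{enumerate}
The \emph{core} of the neck is the part over $\{|y|\le y_0-1\}$.
\end{definition}

We fix $y_0$ large and then $\eps_0$ small, so that necks of small size have the following properties. On the neck, $N$ is an embedding and $|II|$ is comparable to $1/\tau$. The lift of each boundary circle has diameter less than $r_0$. The core is unstable and has energy greater than $4\pi-c_0/(10\ell)$. Since $N$ covers most of the sphere, the integral of $e$ over the core is at least $\tau^2/C$.

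Choose a maximal family of disjoint necks of size at most $i^{-1/4}$ in $\Gamma_i$, and call its members the \emph{chosen necks}. The closures of the components of their complement are the \emph{pieces}. A piece is a \emph{link} if it has two boundary circles, lies in $U$, has $\theta\le1/2$, and projects injectively to $\Sigma$. The other pieces are \emph{junctions}. If every piece is a link, we rename one of them a junction. A \emph{chain} is a maximal sequence neck, link, neck, \dots, neck of adjacent annuli. The junctions and chains are the vertices and edges of a connected graph, whose first Betti number is at most $\genus(\Gamma_i)$.

\begin{lemma}\label{pieces}
If $r_0$ is small, at most five junctions have one or two boundary circles and tilted energy less than $c_0$.
\end{lemma}
\begin{proof}
By the definition of $c_0$, every point in the lift of such a junction is within $2r_0$ of $\Sigma^\pm$ or of the lift of the boundary. The lift is connected. So either it has diameter at most $20r_0$, or it lies within $20r_0$ of one of $\Sigma^\pm$.

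In the first case the junction lies in a coordinate ball and its normal is almost constant, so it is immersed into a plane by a linear projection. Each boundary circle projects to a convex curve, with the junction on the outer side. Then the distance from the origin of the plane has no maximum on the junction, which is absurd.

In the second case the projection to $\Sigma$ is an immersion with the same behavior at the boundary. Filling in the small disks bounded by the convex curves gives a covering of the sphere $\Sigma$, so the projection is injective. If there are two boundary circles, the junction must be the renamed link.

Suppose that five such junctions have one boundary circle. Three of them lie on the same side of $\Sigma$. Order these along a $t$-line which stays away from their necks. The middle one, together with half of its almost vertical neck and the waist disk, forms a sphere in $U\setminus\Sigma$ which meets that line once. This sphere separates the other two junctions in $M\setminus\Sigma$. But the rest of $\Gamma_i$ is connected and disjoint from the sphere, a contradiction.
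\end{proof}

Let $m_i$ be the number of chains. From each chain with more than $2\ell$ necks, delete the open annulus between the $\ell$-th neck from one end and the $\ell$-th neck from the other. Let $k_i$ be the number of deleted annuli and let $W_i$ be what remains of $\Gamma_i$. It contains $n_i\le2\ell m_i$ chosen necks. We measure its size by
\[
D_i=|W_i|+\genus(\Gamma_i)+m_i .
\]

\begin{lemma}\label{reduce}
We have $D_i\to\infty$, $\int_{\Gamma_i}e\le CD_i/i$, and $\ind(W_i)\le|W_i|/a+k_i+\frac14\genus(\Gamma_i)$.
\end{lemma}
\begin{proof}
If $L$ links were deleted, then $L-k_i$ necks were deleted. Hence $\ind(\Gamma_i)\ge\ind(W_i)+L-k_i$. By Lemma \ref{collar}, $|\Gamma_i|\le|W_i|+aL+C|\Gamma_i\setminus U|$. Now \eqref{false} gives
\[
\ind(W_i)+(i-C)|\Gamma_i\setminus U|\le|W_i|/a+k_i+\tfrac14\genus(\Gamma_i)\le CD_i,
\]
and the claims follow from Lemma \ref{collar}.
\end{proof}

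Next we close up $W_i$. Each of its $2k_i$ boundary circles belongs to a neck, which we call an \emph{end neck}. There $N$ is conformal up to an error which, after dilation, tends to zero with all derivatives. Solving a $\bar\partial$-equation gives a holomorphic coordinate $w$ on the part $|y|\le2$ such that $N-n(w)\to0$ smoothly. Here $n$ is an inverse stereographic projection, $|w|$ is close to $e^y$, and $y$ decreases toward $\partial W_i$. Cut the neck along $|w|=1/2$, discard the side containing the boundary circle, and attach the disk $|w|\le1/2$. This produces a closed Riemann surface $\W_i$, possibly disconnected.

We call the disks $\{|w|\le1\}$ \emph{caps}. On a cap we redefine $\Phi=(x_0,n(w))$, where $x_0$ is the center of the neck, and on $1\le|w|\le2$ we interpolate to the original lift. On these annuli the $J$-holomorphic curve equation holds up to an error which tends to zero smoothly. In $\W_i$ we count the cap as part of the core of the end neck. Since $\chi(W_i)=\chi(\Gamma_i)$, the Gauss equation and the Gauss--Bonnet theorem show that $\W_i$ has energy at most $CD_i$.

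\begin{proposition}\label{hyperbolic}
There are finite sets $P_i\subset\W_i$, with at most four points in each neck of small size, such that the complete hyperbolic metric of $\W_i\setminus P_i$ has area at most $CD_i$. In this metric, each derivative of $\Phi$ is bounded independently of $i$.
\end{proposition}
\begin{proof}
Fix three disjoint closed disks in $S^2$. By the area formula, each contains a regular value of $N$ with at most $CD_i$ preimages. Let $P_i$ consist of these preimages and of a maximal $r_1$-separated set, for the intrinsic distance of $\Gamma_i$, in the part of $\W_i$ where $\Phi$ was not changed. Small intrinsic balls of radius $r$ in a minimal surface have area at least $r^2/C$, and the boundary circles of $W_i$ are short. So $P_i$ has at most $C(r_1)D_i$ points. For small $r_1$ it has at least three points in each component. The area bound follows from Gauss--Bonnet.

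Suppose that no $r_1$ gives a bound for $|d\Phi|$. Let $r_1\to0$ and $i\to\infty$ with $\sup|d\Phi|\to\infty$, and rescale the universal cover at almost maximal points of $|d\Phi|$. By elliptic regularity we obtain a smooth nonconstant $J$-holomorphic limit $(X,N)$ defined on $\C$. If $dX\ne0$ somewhere, then the approximating maps cover intrinsic balls of a fixed radius, and so they meet $P_i$. Thus $X$ is constant, and $N$ is holomorphic and nonconstant. By local degree, $N$ omits the limits of the three regular values. This contradicts Picard's theorem. Elliptic regularity then bounds the higher derivatives.
\end{proof}

\section{Bubbles}\label{bubbles}

From now on, distances, derivatives and integrals on $\W_i$ refer to the hyperbolic metric, while $|W_i|$ is still the area in $M$. To keep track of the caps, let $\sigma$ be a fixed bump function of $w$ on each cap, extended by zero.

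Let $\mathcal X$ be the space of connected, complete, pointed hyperbolic surfaces $(S,x)$ with maps $\Phi$ and $\sigma$ obeying the derivative bounds above. It has the topology of pointed smooth convergence, and a lower bound for the injectivity radius at $x$ defines a compact subset. Each point of $\W_i\setminus P_i$ determines an element of $\mathcal X$. Let $\mu_i$ be the image of hyperbolic area under this map, divided by $D_i$. The $\eps$-thin part of $\W_i\setminus P_i$ has area at most $C\eps D_i$. So we may assume that $\mu_i$ converges weakly to a finite measure $\mu$.

The \emph{mass} of a Borel set in $\mathcal X$ is the $\mu$-integral over it of the bounded continuous function $|d\Phi(x)|^2/8\pi$. Weak convergence has two standard consequences.
\begin{enumerate}
\item[(M1)] Suppose that $A_i\subset\W_i$ and that every subsequential limit based at points of $A_i$ lies in a set of mass $b$. Then $A_i$ has energy at most $(4\pi b+o(1))D_i$.
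\item[(M2)] If $\K$ is compact and has mass $b$, there are sets $G_i\subset\W_i$ of energy $(4\pi b+o(1))D_i$ such that every sequence of base points in $G_i$ subconverges to an element of $\K$.
\end{enumerate}

In any limit, $\Phi=(X,N)$ is $J$-holomorphic, so $X$ is either constant or a branched minimal immersion. A limit is a \emph{bubble} if $X$ is constant and $N$ is not. Then $N$ is holomorphic. If $S$ has finite area, $N$ extends over the punctures, and it has a \emph{degree} $k\geq1$ and energy $4\pi k$. A limit is a \emph{sheet} if $X$ is not constant and $\Phi$ maps a neighborhood of $x$ into $\Sigma^\pm$. Let $d$ be the mass of the set of bubbles, and put
\[
\alpha=\lim\frac{|W_i|}{aD_i},\qquad \gamma=\lim\frac{\genus(\Gamma_i)}{D_i},\qquad \eta=\lim\frac{k_i}{D_i}.
\]

\begin{lemma}\label{gb}
For $\mu$-almost every limit, $\Phi$ is constant or the limit is a bubble or a sheet. Moreover $d=\alpha+\gamma+\eta$.
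\end{lemma}
\begin{proof}
By Lemma \ref{reduce}, $\int_{\W_i}\dist(X,\Sigma)^2|dX|^2=o(D_i)$. The integral is unchanged if we average the integrand over unit balls of the universal cover. So in almost every limit the integrand vanishes near $x$. This is the first claim.

The varifolds $W_i/D_i$ have boundary length $o(1)$, and they subconverge to a stationary varifold supported on $\Sigma$. By the constancy theorem the limit is $\alpha\Sigma$.

Let $\omega$ be the curvature form of the plane bundle $\nu^\perp$ over $M\times S^2$. It pulls back to $K\,dA$ under the lift of a surface, and to minus the energy density on a bubble. Therefore $D_i^{-1}\int_{\W_i}\Phi^*\omega\to4\pi\alpha-4\pi d$. The bundle $\Phi^*\nu^\perp$ is the tangent bundle away from the caps. Each cap lowers its Euler number by two, as one sees on $\Cat$ with both ends capped. Hence
\[
\frac1{2\pi}\int_{\W_i}\Phi^*\omega=\chi(\W_i)-4k_i=2-2\genus(\Gamma_i)-2k_i ,
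\]
and the formula for $d$ follows.
\end{proof}

We say that a neck \emph{appears} in a limit if its core stays at bounded distance from the base points. By the Schwarz lemma, the limit then contains the whole core except for at most four points. By unique continuation it is a bubble. A limit \emph{has a cap} if $\sigma\not\equiv0$, that is, if an end neck appears.

\begin{definition}
A bubble is \emph{simple} if it has finite area, and either has degree one, or has a cap and degree less than $\ell$. The mass of the set of bubbles which are not simple is denoted $d'$.
\end{definition}

\begin{lemma}\label{chainend}
Suppose that a bubble has a cap, and that not all of the $\ell$ necks at that end of the chain appear. Then its energy is at most a constant $E_0$ depending only on $g$ and $\Sigma$. If it has finite area, its degree is the number of those necks which appear, and so it is simple. If instead all $\ell$ necks appear, the bubble is not simple.
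\end{lemma}
\begin{proof}
The first missing core cuts off a disk made of the cap, necks and links, and the bubble is a limit of subsets of this disk. A link has bounded area, and so bounded energy by Gauss--Bonnet. This gives $E_0$. A direction almost orthogonal to $\partial_t$ is the normal at exactly one point of each core in the chain, and at no other point of the chain. Counting preimages of such a direction gives the other claims.
\end{proof}

The next two lemmas use embeddedness to identify the remaining simple bubbles.

\begin{lemma}\label{catenoid}
Suppose that a bubble $S$ has finite area, degree one and no cap. Then there are $\tau_i\to0$ such that the corresponding domains of $\Gamma_i$, dilated by $1/\tau_i$, converge smoothly to a catenoid minus a finite set.
\end{lemma}
\begin{proof}
Use $N$ to identify $S$ with $S^2$ minus a finite set. Let $\lambda_i$ be the conformal factor of the embedding $X_i$, in local conformal coordinates which converge to coordinates of $S^2$. On compact sets, $\lambda_i\to0$, and $\Delta\log\lambda_i=-K\lambda_i^2$ is bounded with all derivatives. We claim that $|\nabla\log\lambda_i|$ is locally bounded.

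If not, pick almost maximal points $\zeta_i$, with $|\nabla\log\lambda_i(\zeta_i)|=1/\eps_i\to\infty$, and use the coordinate $\xi=(\zeta-\zeta_i)/\eps_i$. The functions $\log(\lambda_i/\lambda_i(\zeta_i))$ converge to a harmonic function on $\C$ with bounded gradient. After a rotation it is $\re\xi$. Take normal coordinates $(z,y)\in\C\times\R$ at $X_i(\zeta_i)$ in which the tangent plane is horizontal, and dilate them by $1/(\eps_i\lambda_i(\zeta_i))$. After a translation and a rotation, $z\to e^\xi$. In the region considered, the global frame varies by $O(\eps_i\lambda_i(\zeta_i))=o(\eps_i)$. Since $dN\ne0$ on $S$, the slope of the surface is $2y_z=\eps_i(c\,\xi+o(1))$ with $c\neq0$. Thus, up to a translation,
\[
(z,\,y/\eps_i)\longrightarrow\big(e^\xi,\ \re\,c(\xi-1)e^\xi\big)\quad\text{in }C^1_{loc}.
\]
The heights of the limit at $\xi$ and $\xi+2\pi\sqrt{-1}$ differ by a nonzero linear function of $z$. So the limit crosses itself transversally, and then so does $\Gamma_i$. This proves the claim.

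After dilation, $X_i$ therefore converges to a conformal minimal immersion $Y:S\to\R^3$. Its Gauss map is the identity, and it has no transverse self-intersections. Let $\zeta$ be a coordinate centered at a puncture, and let $\lambda$ be the conformal factor of $Y$. The same rescaling argument, applied to $Y$, shows that $|\zeta||\nabla\log\lambda|$ is bounded. So $\partial_\zeta Y$ is meromorphic. The projection of $Y$ to the limiting tangent plane is then asymptotic to $c\,\zeta^k$ for an integer $k\ne0$, up to a constant. If $|k|\ge2$, the image is a $|k|$-valued graph which closes up, so two of its sheets meet. They are distinct minimal graphs because the Gauss map is injective, and so they cross transversally somewhere. Hence each puncture is a regular point or an embedded end. A complete minimal surface of total curvature $4\pi$ is a catenoid or Enneper's surface \cite{O}, and the end of the latter is not embedded.
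\end{proof}

\begin{lemma}\label{isolated}
In Lemma \ref{catenoid}, the dilated surfaces $\Gamma_i$ converge smoothly with multiplicity one in a neighborhood of the catenoid, and they have no other points near its waist disk.
\end{lemma}
\begin{proof}
Following White \cite{W16}, call a closed set $Z$ a $(2,0)$-set if, whenever a smooth function restricted to $Z$ has a local maximum, the two lowest eigenvalues of its Hessian there have nonpositive sum. Limits of minimal surfaces are $(2,0)$-sets away from their boundaries. The strong barrier principle \cite[Section 7]{W16} states that a $(2,0)$-set which touches a connected minimal surface from one side contains that surface.

A point $z_0$ which is not isolated in $Z$ is removable for the $(2,0)$ property. To see this, make the maximum at $z_0$ strict and add a small positive multiple of $\log|z-z_0|$, whose Hessian has nonnegative trace on every plane. Applying this on each side of a minimal surface $T$ gives:
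\begin{enumerate}
\item[$(*)$] If $Z$ is a $(2,0)$-set away from a finite set $F$, and $Z\cap T\subset F$, then $Z\setminus F$ does not accumulate on $T$.
\end{enumerate}

Let $C_i\subset\Gamma_i$ be domains which converge to $\Cat\setminus F$ and exhaust it, where $F$ is finite. Let $Z$ be the Hausdorff limit of $\Gamma_i\setminus C_i$. It is a $(2,0)$-set away from $F$. Any point of $\Cat\setminus F$ is interior to a smooth, compact, connected, unstable domain in $\Cat\setminus F$. Let $u>0$ be the first Dirichlet eigenfunction of the Jacobi operator $L$ of this domain. For small $\eps>0$, the function $v=u+\eps u^2$ has $Lv>0$ up to the boundary. So for $0<|s|\le s_1$, with $s_1$ independent of $i$, the graph of $sv$ over $C_i$ has mean curvature vector pointing away from $C_i$. Since $\Gamma_i$ is embedded, these graphs miss $\Gamma_i\setminus C_i$ when $|s|$ is very small. By the maximum principle they miss it for all $|s|\le s_1$. Thus $Z\cap\Cat\subset F$, and by $(*)$ the set $Z'=Z\setminus F$ is closed.

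It follows that a small sphere about a point of $F$ meets $\Gamma_i$ in a single almost equatorial circle. By the first variation formula the area ratio inside is close to one, and Allard's theorem gives smooth convergence across $F$.

For $0<b<1$, consider the compact regions $\{b\cosh(y/b)\le r\le\cosh y\}$. They miss $Z'$ when $b$ is near $1$. At a first contact as $b$ decreases, $Z'$ would contain the inner boundary annulus, and so would meet $\Cat$. Hence there is no contact, and $Z'$ meets the waist disk at most at the origin. By $(*)$ the origin would be an isolated point of $Z'$, and a $(2,0)$-set has none.
\end{proof}

\begin{proposition}\label{simple}
In a simple bubble of degree $k$, either $k$ chosen necks appear, or $k=1$ and a neck of size greater than $i^{-1/4}$ appears.
\end{proposition}
\begin{proof}
If there is a cap, this is Lemma \ref{chainend}. Otherwise a neck appears by Lemmas \ref{catenoid} and \ref{isolated}. If its size is at most $i^{-1/4}$, it meets a chosen neck, by maximality. Comparing $|II|$ at a common point shows that the two sizes are comparable. So the chosen neck converges to a compact part of the same catenoid, and it appears.
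\end{proof}

\section{Riemann--Roch and the Index}\label{rr}

For a map $N$ from a Riemann surface to $S^2$, put $L_0=\Delta+|dN|^2$ and $Q_0(u)=\int|\nabla u|^2-|dN|^2u^2$. The form $Q_0$ is conformally invariant. An inverse stereographic projection satisfies $n_{w\bar w}=-\rho n$, where $\rho=2(1+|w|^2)^{-2}$. So for $N=n(w)$ and holomorphic $v$, the conformal vector field $F=\re(v\,n_w)$, regarded as a map to $\R^3$, satisfies
\begin{equation}\label{ros}
L_0F=-4\re\big((\rho v)_w\big)\,n,\qquad\text{and hence}\qquad\langle F,L_0F\rangle=0 .
\end{equation}
This is the identity of Ros \cite{R}. If $L_0F=0$, then $F$ is conformal and divergence free, so $F=b\times n$ for some $b\in\R^3$.

\begin{lemma}\label{cap}
There is an absolute constant $j_0$ with the following property. To each field $F=\re(v\,n_w)$ on $\{|w|\le1\}$ with $v=O(w^{j_0})$ one can assign a map $F'$, linearly and boundedly in $L^2$, such that $F'=0$ on $\{|w|\le1/2\}$, $F'=F$ near $\{|w|=1\}$, and $Q_0(F')\le Q_0(F)$.
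\end{lemma}
\begin{proof}
Let $\chi_1$ be a radial cutoff, equal to $0$ for $|w|\le0.5$ and to $1$ for $|w|\ge0.6$. Let $\chi_2$ be a radial bump function supported in $0.7<|w|<0.8$. For $v=cw^j$ with $j\ge2$, put $F'=\chi_1F+\eps j^{-2}\chi_2^2L_0F$. By \eqref{ros},
\[
Q_0(F')-Q_0(F)\le\int|\nabla\chi_1|^2|F|^2-(2\eps-C\eps^2)j^{-2}\int\chi_2^2|L_0F|^2 .
\]
For a fixed small $\eps$, this is at most $|c|^2\big(C(0.6)^{2j}-C^{-1}(0.7)^{2j}\big)$, which is negative for $j\ge j_0$. Extend linearly. The form $Q_0(F')-Q_0(F)$ is invariant under rotations, which act on the $j$-th term with weight $j-1$. So there are no cross terms.
\end{proof}

\begin{proposition}\label{count}
We have
\[
\liminf\frac{\ind(W_i)}{D_i}\ge d+\frac{d'}{12}-\frac{2\gamma}3 .
\]
If $d'=0$, then also $\liminf n_i/D_i\ge d$.
\end{proposition}
\begin{proof}
Fix $\eps>0$. We will choose compact sets $\K_j$ and then constants $\kappa$, $n_0$, $R$, $\eps'$, $R'$, in this order, before letting $i\to\infty$.

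\emph{Step 1: Poles.} Choose compact sets $\K_0$, $\K_1$, $\K_2$ consisting respectively of simple bubbles, other bubbles of finite area, and bubbles of infinite area. We require that their total mass be at least $d-\eps$, that $dN(x)\ne0$ on them, and, by Lusin's theorem, that the area of $S$ be continuous on $\K_0\cup\K_1$. If $d'=0$, take $\K_1=\K_2=\emptyset$. Let $G_i^j$ be the sets given by (M2). By the area formula there is $q\in S^2$, depending on $i$, for which the numbers $z_j$ of points in $N^{-1}(q)\cap G_i^j$ satisfy
\begin{equation}\label{poles}
3z_0+4z_1+4z_2\ge(3d+d'-5\eps)D_i .
\end{equation}
Call these points \emph{poles of type $j$}.

By compactness there is $\kappa>0$ such that the disks $B_z$ of radius $\kappa$ about the poles are embedded and disjoint, and $N$ is an embedding on each of them with derivative bounded below. In particular there are at most $CD_i/\kappa^2$ poles. We take $\kappa$ so small that $Q_0$ is uniformly positive on $H_0^1(B_z)$, and that no $B_z$ meets both circles $|w|=2$ and $|w|=4$ of an end neck.

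Choose an integer $n_0$ so large that $3z_2/n_0\le\eps D_i$ and that any $n_0$ of the disks $B_z$ have total energy greater than $2E_0$. By Dini's theorem, as $R\to\infty$, the area of $S\setminus B(x,R)$ tends to zero uniformly on $\K_0\cup\K_1$, and the area of $B(x,R)$ tends to infinity uniformly on $\K_2$. Take $R$ large, and form a graph by joining poles at distance less than $R$. A limit based at a pole of type $0$ or $1$ has no room for a disk of radius $\kappa$ centered outside $B(x,R/2)$. So the components containing such poles have a single type and diameter less than $R$, and their distance from all other poles tends to infinity. We call each of them a \emph{group}. All the poles of type $2$ together form one more group.

\emph{Step 2: Groups of type $0$.} The number of poles in such a group is at most the degree of the limit. By Proposition \ref{simple} and compactness, within a bounded distance of the group there are either as many chosen necks as poles, or one neck of size greater than $i^{-1/4}$. By Lemma \ref{reduce}, the second case occurs at most $Ci^{1/2}\int e=o(D_i)$ times. So we find $z_0-o(D_i)$ chosen necks in $W_i$, with unstable cores far from the other groups. With \eqref{poles}, this proves the last claim of the proposition.

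\emph{Step 3: Blocks.} Discard the components of type $2$ with fewer than $n_0$ poles. Balls of radius $R/2$ about poles in different components are disjoint and have large area. So for large $R$ we lose at most $\eps D_i$ poles. In each remaining component of type $2$, choose a maximal set of vertices at mutual graph distance greater than $2n_0$, and assign every vertex to a nearest one. This divides the component into \emph{blocks}, each with at least $n_0$ poles and diameter at most $4n_0R$. Each group of type $1$ is also called a block. A bubble in $\K_1$ has degree at least two, and almost all its energy lies in $B(x,R)$. So by (M1), for large $R$ the number $b_1$ of groups of type $1$ satisfies
\begin{equation}\label{groups}
b_1\le(d'/2+\eps)D_i .
\end{equation}

Let $R'>4n_0R+1$. Let $h$ be the number of caps whose disk $\{|w|\le4\}$ comes within $2R'+2$ of a block. A limit based at such a block is not simple, and if it has infinite area then its energy exceeds $E_0$. By Lemma \ref{chainend}, all $\ell$ necks at the chain end of such a cap appear in that limit. Each core has energy greater than $2\pi$, so (M1) gives
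\begin{equation}\label{caps}
h\le(2d'/\ell+o(1))D_i .
\end{equation}
Discard from the blocks the poles which lie in disks $\{|w|\le4\}$. There are at most $h$ of them. Forget any block which becomes empty, and choose a pole $z_b$ in every other block $b$. From now on, ``pole'' means a remaining pole of type $1$ or $2$.

\emph{Step 4: Test functions.} For each group, let $\Omega$ be a compact subsurface of $\W_i$ slightly larger than the union of the $(2R'+1)$-neighborhood of its poles and the disks $\{|w|\le4\}$ which meet that neighborhood. These subsurfaces are disjoint from each other and from the cores of Step 2. Their genera add up to at most $\genus(\Gamma_i)$. On them, $dX$ and $\bar\partial N$ tend to zero uniformly with all derivatives. Changing $N$ by $o(1)$ in $C^\infty$, we may assume that it is holomorphic on each $\frac12B_z$, still with $N(z)=q$. For functions supported in $W_i\cap\bigcup\Omega$ we have
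\begin{equation}\label{compare}
Q(u)\le Q_0(u)+o(1)\int|u|^2 .
\end{equation}

Embed each component of each $\Omega$ in a closed Riemann surface of the same genus. Consider meromorphic functions $f$ on the disjoint union of these surfaces, with at most double poles at our poles and no other singularities. Let $V:S^2\to\C^3$ be the complex derivative of an inverse stereographic projection which sends $\infty$ to $q$. It vanishes to second order at $q$, so
\[
F=\re\big(f\,V(N)\big)
\]
is smooth on $\Omega$. We impose two kinds of conditions. On each disk $B_{z_b}$, $F$ is $L^2$-orthogonal to the three-dimensional space of fields $c\times N$, $c\in\R^3$. At the center of each cap in $\Omega$, $f$ vanishes to order $j_0$. Let $\mathcal H$ be the resulting real vector space. On a closed surface of genus $g'$ with $z'$ poles, the Riemann--Roch theorem gives real dimension at least $4z'+2-2g'$ before the conditions are imposed. Allowing for the discarded poles, we get
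\begin{equation}\label{dimension}
\dim\mathcal H\ge4z_1+4z_2-2\genus(\Gamma_i)-b_1-(2j_0+4)h-5\eps D_i .
\end{equation}

Give $\mathcal H$ the norm $\|f\|^2=\sum_z\int_{B_z}|F|^2$. Define a pointwise quadratic form $|f|_*^2$ as $|F|^2+|\nabla F|^2$, with $|f|^2+|\nabla f|^2$ added outside the disks $\frac14B_z$. By the maximum principle on the closed surfaces, $|f|\le C\|f\|$ outside the disks $\frac18B_z$. Cauchy estimates then give $|f|_*\le C\|f\|$ within distance $2R'$ of the poles and on the disks $\{|w|\le2\}$ in $\Omega$. Here $C$ depends only on the $\K_j$ and $\kappa$. At each point, $|f|_*^2$ is a sum of boundedly many squares of linear functionals. So, for any measure $\omega$ on this region,
\begin{equation}\label{trace}
\text{the form }\int|f|_*^2\,d\omega\text{ has trace at most }C\int d\omega\text{ on }\mathcal H .
\end{equation}

\emph{Step 5: Negativity.} Let $G_b(f)\ge0$ be the decrease in $Q_0$ when $F$ is replaced on $B_{z_b}$ by the solution of $L_0u=0$ with the same boundary values. Let $\Omega_b$ be the ball of radius $4n_0R+1$ about $z_b$. For every $\eps'>0$ there is a constant $C'$, independent of $R'$, such that for large $i$
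\begin{equation}\label{gain}
\sum_{z\in b}\int_{B_z}|F|^2\le C'G_b(f)+\eps'\int_{\Omega_b}|f|_*^2 .
\end{equation}
In fact this holds for every $f$ on $\Omega_b$ with the allowed poles which satisfies the orthogonality conditions on $B_{z_b}$. If it did not, we could normalize the left side to be one and pass to a limit. We would get a nonzero meromorphic function on a ball in a bubble with $L_0F=0$ on $B_{z_b}$. By the remark after \eqref{ros} and the orthogonality conditions, $F=0$ on $B_{z_b}$. Then $f$ vanishes identically, a contradiction.

Let $\chi$ be the function of the distance to the poles which is $1$ up to $R'$, is $0$ beyond $2R'$, and is linear in between. Using the Poincar\'e inequality, modify it on the disks $\{|w|\le2\}$ so that it is constant on each cap. By the area bound in Proposition \ref{hyperbolic}, $\int|\nabla\chi|^2\le CD_i/R'^2$. By \eqref{ros}, $\langle F,L_0F\rangle$ vanishes wherever $N$ is holomorphic, and it is $o(1)|f|_*^2$ everywhere. So
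\[
Q_0(\chi F)=\int|\nabla\chi|^2|F|^2-\chi^2\langle F,L_0F\rangle\le\int_{\operatorname{supp}\chi}\big(|\nabla\chi|^2+o(1)\big)|f|_*^2 .
\]
Now change $\chi F$ on each cap as in Lemma \ref{cap}, and on each $B_{z_b}$ as above. The result $\widetilde F$ depends linearly on $f$ and is supported in $W_i$. By \eqref{compare} and \eqref{gain},
\[
C'Q(\widetilde F)\le-\|f\|^2+\eps'\sum_b\int_{\Omega_b}|f|_*^2+C'\int_{\operatorname{supp}\chi}\big(|\nabla\chi|^2+o(1)\big)|f|_*^2 .
\]
Choose $\eps'$ small and then $R'$ large. By \eqref{trace}, the last two terms together are a nonnegative form of trace at most $\eps D_i$. Such a form has at most $\eps D_i$ eigenvalues which are $1$ or more. So $Q(\widetilde F)$ is negative definite on a subspace of $\mathcal H$ of codimension at most $\eps D_i$.

\emph{Step 6: The count.} The index of $Q$ on $\R^3$-valued functions is three times its index on scalar functions. Adding the cores of Step 2 gives $3\ind(W_i)\ge3z_0+\dim\mathcal H-\eps D_i-o(D_i)$. Since $2(2j_0+4)/\ell=1/4$, the estimates \eqref{poles}, \eqref{groups}, \eqref{caps} and \eqref{dimension} yield
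\[
3\ind(W_i)\ge\big(3d+d'-\tfrac12d'-\tfrac14d'-2\gamma-12\eps-o(1)\big)D_i .
\]
Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Lemmas \ref{reduce} and \ref{gb} give $\limsup\ind(W_i)/D_i\le d-\frac34\gamma$. Comparing with Proposition \ref{count}, we find that $d'=\gamma=0$, and hence that $n_i\ge(d-o(1))D_i$.

Let $A_i$ be the union of the cores of the chosen necks in $\W_i$ and of the parts of the junctions where $\dist(\Phi,\Sigma^+\cup\Sigma^-)\ge r_0$. No limit based in $A_i$ is a sheet. By Lemma \ref{gb} and (M1), $A_i$ has energy at most $(4\pi d+o(1))D_i\le4\pi n_i+o(D_i)$. Subtracting the energy of the cores, we see that the total tilted energy of the junctions is at most
\[
\frac{c_0}{10\ell}\,n_i+o(D_i)\le\frac{c_0}5\,m_i+o(D_i).
\]
So at most $m_i/5+o(D_i)$ junctions have tilted energy $c_0$ or more.

The graph of junctions and chains has $m_i$ edges. Since $\gamma=0$, it has at least $m_i-o(D_i)$ vertices. The valences are positive if $m_i>0$, and they add up to $2m_i$. So at least $m_i/2-o(D_i)$ junctions have one or two boundary circles. Lemma \ref{pieces} now forces $m_i=o(D_i)$. Then $n_i=o(D_i)$, so $d=0$, and $\alpha=0$ by Lemma \ref{gb}. Thus each of the three terms in the definition of $D_i$ is $o(D_i)$, which is impossible.
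\end{proof}

\section{Minimal Surfaces of Fixed Genus}\label{minmax}

For $g$ near $g_0$, the strictly stable sphere persists as a sphere $\Sigma_g$ of area $a(g)$. Cut $M$ along $\Sigma_g$, choose a component $M'$ continuously in $g$, and attach a half-cylinder $\Sigma_g\times[0,\infty)$ to each boundary sphere of $M'$. The \emph{cylindrical $p$-width} $\omega_p(g)$ is the limit of the Almgren--Pitts $p$-widths of compact domains exhausting this manifold \cite{So}. We use three facts, which are collected in \cite[Section 1]{SZ} and hold for $C^q$ metrics with $q\ge3$.
\begin{enumerate}
\item $\omega_p(g)\ge p\,a(g)$ \cite{So}.
\item $\omega_p$ is locally Lipschitz in the $C^q$-norm \cite{SZ}.
\item If $g$ is bumpy, the interior of $M'$ contains a closed, embedded, two-sided minimal surface, possibly disconnected, of area $\omega_p(g)$ and index $p$. This is due to Y.~Li \cite{L} and rests on Zhou's multiplicity one theorem \cite{Z}.
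\end{enumerate}
The upper bound in \cite{So} has a remainder of order $p^{1/3}$. We need a bounded remainder.

\begin{lemma}\label{upper}
There is a constant $C(g)$ such that $\omega_p(g)\le p\,a(g)+C(g)$ for all $p$.
\end{lemma}
\begin{proof}
Triangulate $M'$ so finely that each simplex carries a nonconstant affine function whose level sets have area at most $a(g)$. On each truncated cylinder take the height function. Add constants so that the ranges of all these functions are disjoint, and call the resulting piecewise smooth function $u$. As in \cite{MN}, send a nonzero real polynomial $P$ of degree at most $p$ to the relative mod $2$ boundary of $\{P\circ u<0\}$. This set depends continuously on $P$ in $L^1$, and $-P$ gives its complement. The boundary lies in the union of $p$ level sets and the two-skeleton. So we get a $p$-sweepout parametrized by $\mathbb{RP}^p$, without concentration of mass. Its mass is at most $p\,a(g)$ plus the area of the two-skeleton.
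\end{proof}

A \emph{$p$-configuration} for $g$ is a finite sum $V$ of connected, closed, embedded minimal surfaces in the interior of $M'$, with repetitions allowed, of total area $\omega_p(g)$, whose terms are of two kinds. The terms of the first kind are two-sided, and their indices add up to at most $p$. A term of the second kind is two-sided and stable, or one-sided with stable double cover.

By Sharp's compactness theorem \cite{Sh}, a sequence of connected embedded minimal surfaces of bounded area and index, for converging metrics, subconverges to a connected embedded minimal surface with multiplicity. Either the convergence is smooth with multiplicity one, or the limit is of the second kind. For surfaces in the interior of $M'$, the limit is not a boundary sphere by Lemma \ref{collar}, so it lies in the interior by the maximum principle. Hence $p$-configurations for converging metrics subconverge as varifolds to a $p$-configuration. Since bumpy metrics are dense \cite{W17}, (3) shows that every metric near $g_0$ has a $p$-configuration.

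Choose a smooth function $\psi:M\to[0,1]$ which vanishes near $\Sigma_{g_0}$ and equals $1$ outside a compact subset of the collar $U$ of $g_0$. Choose an open neighborhood $\mathcal U$ of $g_0$ so small that, for each $g\in\mathcal U$, $\psi$ vanishes near $\Sigma_g$ and equals $1$ outside the collar of $\Sigma_g$. Fix a metric $g$, write $g_s=e^{s\psi}g$, and let $I$ be a compact interval on which $g_s\in\mathcal U$. The sphere, its area $a$ and the cylinders do not depend on $s\in I$. So $f_p(s)=\omega_p(g_s)$ is Lipschitz and nondecreasing.

\begin{lemma}\label{derivative}
If $s$ is interior to $I$ and $f_p'(s)<A$, then $g_s$ has a $p$-configuration $V$ with $\int_V\psi\le A$.
\end{lemma}
\begin{proof}
We argue as in \cite{MNS}. For small $r>0$ we have $f_p(s+r)-f_p(s)<Ar$. By White's structure theorem \cite{W91}, pairs consisting of a $C^q$ metric and a closed embedded minimal surface form a separable Banach manifold, whose projection to the metrics is Fredholm of index zero. Take $q$ large, and approximate the path of metrics on $[s,s+r]$ by a smooth path $\tilde g_\tau$ transverse to this projection. By Sard's theorem, for almost every $\tau$ all closed embedded minimal surfaces of $\tilde g_\tau$ are nondegenerate.

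The nondegenerate surfaces lie on countably many $C^1$ branches. So for almost every $\tau$, $\omega_p(\tilde g_\tau)$ equals one of countably many $C^1$ functions, namely the total area of the branches through a $p$-configuration $V_\tau$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Therefore
\[
\frac{d}{d\tau}\,\omega_p(\tilde g_\tau)=\frac12\int_{V_\tau}\operatorname{tr}_{V_\tau}(\partial_\tau\tilde g_\tau)
\]
for almost every $\tau$. If the approximation is close enough, this is less than $A$ for some $\tau$. Along the original path, half the trace of the derivative of the metric is $\psi$. Let the approximating path tend to the original one, let $r\to0$, and take a limit of the $V_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (1) and Lemma \ref{upper}, the integrals $\int_If_p'$ are bounded independently of $p$. Fatou's lemma shows that $\liminf_pf_p'(s)<\infty$ for almost every $s\in I$. Fix such an $s$ in the interior of $I$. Let $\Sigma$ and $U$ be the sphere and the collar for $g_s$. By Lemma \ref{derivative}, there is a constant $A$ such that, for infinitely many $p$, some $p$-configuration $V_p$ has area at most $A$ outside $U$. By Lemma \ref{collar} it has at most $CA$ terms.

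A term $\Gamma$ of the second kind has bounded curvature \cite{Sc}, and it stays a fixed distance away from $\Sigma$. Indeed, if it came very close, then by the Harnack inequality and the simple connectivity of $\Sigma$ it would be a closed graph inside $U$, contrary to Lemma \ref{collar}. Hence $|\Gamma|\le C\int_\Gamma e\le C|\Gamma\setminus U|$. So the terms of the first kind have total area at least $pa-CA$. Summing Theorem \ref{index} over these terms gives
\[
p\ \ge\ \sum\ind(\Gamma)\ \ge\ p+\frac14\sum\genus(\Gamma)-CA .
\]
Their genera are therefore bounded independently of $p$. The largest of them has area tending to infinity with $p$, and its index tends to infinity by Theorem \ref{index}. Along a subsequence its genus is constant. Countably many intervals $I$ cover the set of $s$ with $g_s\in\mathcal U$, and the theorem follows.
\end{proof}

\begin{remark}
The same inequalities show that $\ind(\Gamma)-|\Gamma|/|\Sigma|$ and $|\Gamma\setminus U|$ are bounded along this sequence. So the coefficient of $|\Gamma|$ in Theorem \ref{index} cannot be increased.
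\end{remark}

\begin{proof}[Proof of Corollary \ref{dense}]
A stable minimal sphere becomes strictly stable when the metric is multiplied by $e^{\eps u}$, where $\eps>0$ and $u$ is smooth and equals the squared distance to the sphere near it. Theorem \ref{main} then gives the first claim. Under the topological hypothesis, minimizing area in the isotopy class of the given sphere produces a stable embedded minimal sphere for every metric \cite{MSY}.
\end{proof}

\end{document}
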